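\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vmax}{\mathrm{vert}}
\newcommand{\fmax}{\mathrm{fac}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Facet Width, Entropy, and Vertex Numbers of Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

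\begin{abstract}
A lattice polytope has facet width at most $w$ if it lies within lattice distance $w$ of each of its facet hyperplanes.
For all $d\geq 2$ and $w\geq 1$, we show that the maximum number of vertices of such a polytope of dimension $d$ is $w^{(d-1)/2}$, up to a factor $C^d$ with $C$ an absolute constant.
The same holds for the maximum number of facets.
The upper bounds come from an entropy inequality in which every vertex is measured in its own system of coordinates.
This inequality is exact for products of simplices.
As an application, we prove that a toric Fano manifold of dimension $d$ and pseudo-index $\iota\geq 2$ has Euler characteristic at most $\iota^{d/(\iota-1)}$, with equality only for powers of $\PP^{\iota-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In 2010, Gouveia, Parrilo, and Thomas~\cite{GPT} proved that a $d$-dimensional \emph{$2$-level polytope}, that is, a polytope on whose vertices each facet functional takes only two values, has at most $2^d$ vertices and at most $2^d$ facets.
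Up to affine equivalence, these are the lattice polytopes of \emph{facet width} one, see Subsection~\ref{sec:polytopes}.
They have been examined from many sides, e.g., through unimodular pulling triangulations~\cite{Sullivant}, enumeration~\cite{Bohn}, and the trade-off between vertices and facets~\cite{ACF,KW}.

Many polytopes of interest have facet width that is small but larger than one.
See, for example, Grande and Sanyal~\cite{GrandeSanyal} for matroid polytopes with few levels, Nill~\cite{Nill} for centrally symmetric reflexive polytopes, and Braun and Bruegge~\cite{BraunBruegge} and Mori, Mori, and Ohsugi~\cite{MMO} for symmetric edge polytopes.
The argument for $2$-level polytopes shows that a lattice $d$-polytope of facet width $w$ has at most $(w+1)^d$ vertices.
The approximation theorem of Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR} yields the bound $e^{O(d)}(dw)^{(d-1)/2}$, see Remark~\ref{rem:NNR}, but this gives no exponential improvement once $d\geq w$.
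As far as we know, the true order of growth has remained undetermined.
The corresponding problem for the volume, in fixed dimension, is answered by a classical theorem of Andrews~\cite{Andrews}.

In this paper we determine the order of growth for all $d$ and $w$ simultaneously.
Theorem~\ref{thm:upper} shows that a lattice $d$-polytope of facet width at most $w$ has $O(4^d w^{(d-1)/2})$ vertices and $O(6^d w^{(d-1)/2})$ facets.
Theorem~\ref{thm:lower} shows that each of these numbers can be as large as $14^{-d}w^{(d-1)/2}$.
Thus, in high dimension the correct base of the exponential is of order $\sqrt{w}$ rather than $w$, and products of permutohedra attain this order.

Our main tool is the entropy inequality of Theorem~\ref{thm:entropy}.
The usual entropy bound for a random vertex fixes one system of coordinates.
Ours allows each vertex to use $d$ facets that pass through it, and it depends only on the distances from the mean to these facets.
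Its proof is a maximum principle, based on an infinitesimal form of Eldan's stochastic localization~\cite{Eldan}.

When the vertex centroid is close to all facets, the inequality gives sharp constants.
In Theorem~\ref{thm:sharp} we obtain a bound that is attained precisely by products of simplices of equal dimension.
From it we deduce Theorem~\ref{thm:fano}, the optimal bound on the Euler characteristic of a toric Fano manifold of pseudo-index at least two.
This is a counterpart to Casagrande's bound on the Picard number~\cite{Casagrande}, and it has the same equality cases.

The paper proceeds as follows.
Section~\ref{sec:background} collects notation for lattice polytopes and entropy.
In Section~\ref{sec:corners}, we define corner systems and prove the entropy inequality.
The upper and lower bounds in terms of facet width are established in Section~\ref{sec:width}, and the sharp bounds in Section~\ref{sec:sharp}.
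Section~\ref{sec:future} records what remains open, including the exact constant for $w=2$.

\section{Background and Notation}\label{sec:background}

Logarithms are natural, and the constants implied by $O(\cdot)$ are absolute.

\subsection{Lattice polytopes}\label{sec:polytopes}

A \emph{lattice $d$-polytope} is a $d$-dimensional polytope $P\subset\R^d$ with vertices in $\Z^d$.
For any $d$-polytope $P$, we write $f_0(P)$ and $f_{d-1}(P)$ for its numbers of vertices and facets.
The \emph{vertex centroid} $c_P$ is the average of the vertices of $P$.

\begin{definition}
Let $F$ be a facet of a lattice $d$-polytope $P$.
The \emph{slack function} $s_F$ is the affine function that vanishes on $F$, is nonnegative on $P$, and maps $\Z^d$ onto $\Z$.
The \emph{facet width} of $P$ is the largest value of $s_F(x)$ over all facets $F$ and all $x\in P$.
We let $\vmax(d,w)$ and $\fmax(d,w)$ be the maxima of $f_0(P)$ and $f_{d-1}(P)$ over all lattice $d$-polytopes of facet width at most $w$.
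\end{definition}

Suppose that a lattice polytope $P$ is defined by inequalities $g\geq0$, where each $g$ is an affine function with integer coefficients that is at most $w$ on $P$.
Then $P$ has facet width at most $w$, because every slack function has a positive integer multiple among these $g$.
In particular, a product of polytopes of facet width at most $w$ has facet width at most $w$.

\begin{example}\label{ex:perm}
The \emph{permutohedron} $\Pi_m$ is the convex hull of the $m!$ permutations of $(1,\ldots,m)$.
After forgetting one coordinate, it is a lattice $(m-1)$-polytope.
Its slack functions are $\sum_{i\in S}x_i-\binom{|S|+1}{2}$ for the nonempty proper subsets $S$ of $\{1,\ldots,m\}$, with maximum value $|S|(m-|S|)$.
Hence $\Pi_m$ has facet width $\lfloor m^2/4\rfloor$.
\end{example}

\begin{example}\label{ex:alcoves}
The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^b$ into lattice simplices called \emph{alcoves}.
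These are the lattice translates of the $b!$ simplices
\[
\{x\in\R^b: 1\geq x_{\pi(1)}\geq\cdots\geq x_{\pi(b)}\geq 0\},
\]
which form Stanley's canonical triangulation of the cube~\cite{Stanley}.
The box $[0,n]^b$ is a union of $b!\,n^b$ alcoves.
The vertices of any face of an alcove can be ordered so that their consecutive differences are indicator vectors of pairwise disjoint sets.
\end{example}

\begin{remark}\label{rem:NNR}
We derive the two earlier bounds mentioned in the introduction; neither is used below.
Let $P$ have facet width $w$.
A vertex is determined by the values of $d$ fixed slack functions with independent linear parts, so $f_0(P)\leq(w+1)^d$.

For the second bound, move the barycenter of $P$ to the origin and let $\varepsilon=1/(3dw)$.
By~\cite{NNR}, there is a polytope $Q$ with $e^{O(d)}\varepsilon^{-(d-1)/2}$ vertices and $(1-\varepsilon)P\subseteq Q\subseteq P$.
Write each vertex of $Q$ as a convex combination of $d+1$ vertices of $P$.
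The sum of $d$ independent slack functions at a vertex $v$ is at least $1$ at all other vertices of $P$, and it is at most $1/3$ at $(1-\varepsilon)v$.
So $v$ occurs in one of these combinations, and $f_0(P)\leq e^{O(d)}(dw)^{(d-1)/2}$.
\end{remark}

\subsection{Entropy and perturbations}\label{sec:entropy}

Let $\mu$ be a probability distribution on a finite set $V$.
Its \emph{entropy} is $H(\mu)=-\sum_v\mu(v)\log\mu(v)$, which equals $\log|V|$ when $\mu$ is uniform.
We write $\E_\mu$ and $\Var_\mu$ for the mean and the variance.

Let $\calF$ be a vector space of real functions on $V$ that contains the constants.
Choose $h_1,\ldots,h_k\in\calF$ such that $1,h_1,\ldots,h_k$ is an orthonormal basis, in $L^2(\mu)$, of the restriction of $\calF$ to $\supp\mu$.
Then for $g\in\calF$ and $v\in\supp\mu$ we have
\begin{equation}\label{eq:parseval}
\sum_{j=1}^k \E_\mu[gh_j]\,h_j(v)=g(v)-\E_\mu g
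\qquad\text{and}\qquad
\sum_{j=1}^k \E_\mu[gh_j]^2=\Var_\mu g .
\end{equation}
For small $\varepsilon$, each $(1+\varepsilon h_j)\mu$ is a probability distribution with the same support as $\mu$.

\begin{definition}\label{def:L}
For a real function $G$ on the set of probability distributions on $V$, put
\[
LG(\mu)=\sum_{j=1}^k\ \lim_{\varepsilon\to0}
\frac{G((1+\varepsilon h_j)\mu)+G((1-\varepsilon h_j)\mu)-2G(\mu)}{\varepsilon^2},
\]
whenever these limits exist.
\end{definition}

If $\mu$ maximizes $G$, then $LG(\mu)\leq0$.
The second derivative of $H((1+\varepsilon h_j)\mu)$ at $\varepsilon=0$ is $-\E_\mu h_j^2=-1$, and therefore
\begin{equation}\label{eq:LH}
LH(\mu)=-k .
\end{equation}

\section{Corner systems}\label{sec:corners}

We isolate the properties of slack functions that our argument requires.
Integrality is replaced by a gap condition, which will allow us to rescale.

\begin{definition}\label{def:corner}
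Let $V$ be a nonempty finite subset of a real affine space of dimension $d$.
A \emph{corner system} on $V$ is a family of affine functions $s_{v,i}$, for $v\in V$ and $1\leq i\leq d$, such that for every $v\in V$:
\begin{enumerate}
\item the linear parts of $s_{v,1},\ldots,s_{v,d}$ are linearly independent,
\item $s_{v,i}(v)=0$ for all $i$, and
\item $s_{v,i}(u)\in\{0\}\cup[1,\infty)$ for all $i$ and all $u\in V$.
\end{enumerate}
The numbers $s_{v,i}(u)$ are the \emph{values} of the corner system.
\end{definition}

\begin{example}\label{ex:corner}
Let $V$ be the vertex set of a lattice $d$-polytope $P$.
At each vertex, choose $d$ facets through it with linearly independent normals.
Their slack functions form a corner system on $V$, whose values are bounded by the facet width of $P$.
\end{example}

Note that a corner system on $V$ restricts to a corner system on every nonempty subset of $V$.

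\subsection{The entropy inequality}

Define $\psi:[0,\infty)\to\R$ by $\psi(0)=0$ and
\[
\psi(t)=
\begin{cases}
\dfrac{-t\log t}{1-t}, & \text{if } 0<t<1,\\[8pt]
1+\tfrac12\log t, & \text{if } t\geq 1.
\end{cases}
\]
On $(0,1)$ this is, up to normalization, the expression found by Kimura and Ohta~\cite{KimuraOhta} for the conditional fixation time of the Wright--Fisher diffusion.

\begin{lemma}\label{lem:psi}
The function $\psi$ is continuous, strictly increasing, and concave, and it is continuously differentiable on $(0,\infty)$.
For $t>0$, the limit
\[
\psi''(t):=\lim_{\varepsilon\to0}\frac{\psi(t+\varepsilon)+\psi(t-\varepsilon)-2\psi(t)}{\varepsilon^2}
\]
exists and is negative.
If $t>0$ and $\theta\geq\max\{0,t(1-t)\}$, then
\[
2t\,\psi'(t)-\theta\,\psi''(t)\geq 1,
\]
with equality if and only if $\theta=\max\{0,t(1-t)\}$.
\end{lemma}

\begin{proof}
Continuity at $0$ and $1$ is clear.
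For $0<t<1$ we have
\[
\psi'(t)=\frac{-\log t-(1-t)}{(1-t)^2}=\sum_{j\geq2}\frac{(1-t)^{j-2}}{j},
\]
and for $t>1$ we have $\psi'(t)=1/(2t)$.
Thus $\psi'$ is continuous and positive, with $\psi'(1)=1/2$, and its derivative is negative for $t\neq1$.
Its one-sided derivatives at $1$ are $-1/3$ and $-1/2$, so $\psi''(1)=-5/12$.

Differentiating once more gives $2t\psi'(t)-t(1-t)\psi''(t)=1$ for $0<t<1$, while $2t\psi'(t)=1$ for $t\geq1$.
The last assertion follows because $\psi''(t)<0$.
\end{proof}

Given a corner system on $V$ and a probability distribution $\mu$ on $V$, define
\[
\Phi(\mu)=\sum_{v\in V}\mu(v)\sum_{i=1}^d\psi\bigl(\E_\mu s_{v,i}\bigr).
\]

\begin{lemma}\label{lem:LPhi}
Let $\calF$ be the space of affine functions, so that $k$ is the dimension of the affine hull of $\supp\mu$.
Then $L\Phi(\mu)\leq-k$.
If equality holds, then every $s_{v,i}$ with $v\in\supp\mu$ and $\E_\mu s_{v,i}<1$ takes only the values $0$ and $1$ on $\supp\mu$.
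\end{lemma}

\begin{proof}
Fix $v\in\supp\mu$ and $i$, and write $s=s_{v,i}$ and $t=\E_\mu s$.
If $t=0$, then $s$ vanishes on $\supp\mu$, so its term in $\Phi$ remains zero under all of the perturbations.

Suppose that $t>0$, and put $b_j=\E_\mu[sh_j]$.
The term of $\Phi((1+\varepsilon h_j)\mu)$ indexed by $(v,i)$ is
\[
\mu(v)\,(1+\varepsilon h_j(v))\,\psi(t+\varepsilon b_j).
\]
Hence its contribution to $L\Phi(\mu)$ is
\[
\mu(v)\sum_{j=1}^k\Bigl(2h_j(v)b_j\,\psi'(t)+b_j^2\,\psi''(t)\Bigr)
=-\mu(v)\Bigl(2t\,\psi'(t)-\Var_\mu(s)\,\psi''(t)\Bigr),
\]
where we used \eqref{eq:parseval} and $s(v)=0$.
By the gap condition, $s^2\geq s$ on $V$, so $\Var_\mu(s)\geq t(1-t)$.
By Lemma~\ref{lem:psi}, the contribution is at most $-\mu(v)$.
When $t<1$, equality forces $s^2=s$ on $\supp\mu$.

Finally, the linear parts of $s_{v,1},\ldots,s_{v,d}$ are independent, so at most $d-k$ of these functions vanish on $\supp\mu$.
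For each $v\in\supp\mu$ there are thus at least $k$ indices $i$ with $t>0$.
Summing over $v$ proves both statements.
\end{proof}

\begin{theorem}\label{thm:entropy}
For every corner system on $V$ and every probability distribution $\mu$ on $V$,
\[
H(\mu)\leq\Phi(\mu)\leq d\,\psi(\sigma),
\qquad\text{where}\qquad
\sigma=\frac1d\sum_{v\in V}\mu(v)\sum_{i=1}^d\E_\mu s_{v,i}.
\]
\end{theorem}

\begin{proof}
Fix $\lambda>1$.
The function $H-\lambda\Phi$ is continuous on the compact set of probability distributions on $V$, so it has a maximizer $\nu$.
Let $k$ be the dimension of the affine hull of $\supp\nu$.
By \eqref{eq:LH} and Lemma~\ref{lem:LPhi},
\[
0\geq L(H-\lambda\Phi)(\nu)\geq(\lambda-1)k .
\]
Hence $k=0$, and $\nu$ is concentrated at a single point $v$.
Since $s_{v,i}(v)=0$, we have $H(\nu)=\Phi(\nu)=0$.
Therefore $H\leq\lambda\Phi$ everywhere, and letting $\lambda\to1$ gives the first inequality.
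The second is Jensen's inequality for the concave function $\psi$.
\end{proof}

Applying the theorem to the uniform distribution in Example~\ref{ex:corner} gives the following.

\begin{corollary}\label{cor:centroid}
If a lattice $d$-polytope $P$ satisfies $s_F(c_P)\leq\sigma$ for all facets $F$, then $f_0(P)\leq e^{d\psi(\sigma)}$.
In particular, $\vmax(d,w)\leq(e\sqrt w)^d$.
\qed
\end{corollary}

\subsection{Corner systems with bounded values}

When $d\geq\log w$, the exponents $d/2$ and $(d-1)/2$ give the same bound up to a factor $e^{d/2}$.
To obtain the correct exponent in smaller dimensions, we view a part of $V$ as the graph of a convex function and perturb only in the horizontal directions.

\begin{lemma}\label{lem:graph}
Let $d\geq2$, and let $W$ be a nonempty finite set of points $v=(x_v,y_v)\in\R^{d-1}\times\R$.
Suppose that for each $v\in W$ there is an affine function $\ell_v$ on $\R^{d-1}$ such that
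\[
K(v,u):=y_u-\ell_v(x_u)
\]
is nonnegative for all $u\in W$ and is zero for $u=v$.
Put $\kappa(\mu)=\sum_{v,u}\mu(v)\mu(u)K(v,u)$.
Then for every $\tau>0$ and every probability distribution $\mu$ on $W$,
\[
H(\mu)\leq\frac{d-1}{2}\log\max\Bigl\{1,\frac{\kappa(\mu)}{\tau}\Bigr\}
+\max\{H(\nu):\kappa(\nu)\leq\tau\}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>1$, and let $\nu$ maximize the continuous function
\[
G=H-\lambda\,\frac{d-1}{2}\log\max\{1,\kappa/\tau\}.
\]
It suffices to show that $\kappa(\nu)\leq\tau$.
Indeed, then $G(\mu)\leq G(\nu)=H(\nu)$, and we may let $\lambda\to1$.

Suppose that $\kappa(\nu)>\tau$.
We apply Definition~\ref{def:L} at $\nu$, with $\calF$ the space of affine functions of $x$ alone, so that $k\leq d-1$.
Since $\kappa$ is a quadratic form,
\[
L\kappa(\nu)=2\sum_{j=1}^k\sum_{v,u}\nu(v)\nu(u)\,h_j(v)h_j(u)\bigl(y_u-\ell_v(x_u)\bigr).
\]
The terms involving $y_u$ sum to zero, because $\sum_v\nu(v)h_j(v)=0$.
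Applying \eqref{eq:parseval} to $g=\ell_v$ and using $\ell_v(x_v)=y_v$, we obtain
\[
L\kappa(\nu)=-2\sum_v\nu(v)\bigl(y_v-\E_\nu\ell_v\bigr)=-2\kappa(\nu).
\]
The logarithm is concave, so $L(\log\kappa)(\nu)\leq L\kappa(\nu)/\kappa(\nu)=-2$.
Together with \eqref{eq:LH}, this gives $LG(\nu)\geq-k+\lambda(d-1)>0$, contrary to the choice of $\nu$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $d\geq2$, and let $w\geq1$ be real.
If a subset $V$ of a $d$-dimensional affine space has a corner system with values at most $w$, then $|V|=O(4^dw^{(d-1)/2})$.
\end{theorem}

\begin{proof}
If $V$ lies in a proper affine subspace, we restrict to its affine hull and keep, for each $v$, a maximal set of the $s_{v,i}$ whose linear parts remain independent.
In dimension at most one, a set with a corner system has at most two points.
We may therefore assume that $V$ affinely spans $\R^d$.

Choose a simplex of maximum volume with vertices in $V$, and take affine coordinates in which its vertices are $0,e_1,\ldots,e_d$.
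By maximality, $V\subseteq[-1,1]^d$.
Put $S_v=\sum_is_{v,i}$.
Then $S_v(v)=0$, and $1\leq S_v(u)\leq dw$ for all $u\in V\setminus\{v\}$.

Let $a_v$ be the largest absolute value of a coefficient $S_v(e_j)-S_v(0)$ of the linear part of $S_v$.
Then $a_v\leq dw$.
Moreover, $S_v(u)=S_v(u)-S_v(v)\leq 2da_v$ for $u\in V$, which also shows that $a_v\geq1/(2d)$.
Partition $V$ according to the first index $j$ at which $a_v$ is attained, the sign of that coefficient, and the number $a\in\{2^i:i\in\Z\}$ with $a\leq a_v<2a$.

Let $W$ be one class.
Take $y$ to be the $j$-th coordinate multiplied by the given sign, and let $x$ consist of the other coordinates.
Then $K(v,u)=S_v(u)/a_v$ has the form required in Lemma~\ref{lem:graph}.
With $\tau=d/a$, the bounds above give
\[
K(v,u)/\tau\leq\min\{w,2a\}.
\]
If $\nu$ is a distribution on $W$ with $\kappa(\nu)\leq\tau$, then $\sum_v\nu(v)\,\E_\nu S_v\leq2a\tau=2d$.
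So $H(\nu)\leq d\,\psi(2)$ by Theorem~\ref{thm:entropy}.
Applying Lemma~\ref{lem:graph} to the uniform distribution on $W$, we get
\[
|W|\leq(e\sqrt2)^d\,\max\bigl\{1,\min\{w,2a\}\bigr\}^{(d-1)/2}.
\]

It remains to sum over the classes.
The number $a$ ranges over the powers of two in $(1/(4d),dw]$.
Those with $1\leq 2a\leq w$ contribute a geometric series with ratio at least $\sqrt2$, and there are $O(\log d)$ others.
There are $2d$ choices for the index and the sign.
Hence
\[
|V|=O\bigl(d\log d\cdot(e\sqrt2)^d\,w^{(d-1)/2}\bigr),
\]
and the theorem follows because $e\sqrt2<4$.
\end{proof}

\section{Polytopes of bounded facet width}\label{sec:width}

\subsection{Theorems on vertices and facets}

The next two theorems determine $\vmax(d,w)$ and $\fmax(d,w)$ up to a factor that is exponential in $d$ and independent of $w$.
We state both here and prove them in the subsections that follow.

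\begin{theorem}\label{thm:upper}
For all integers $d\geq2$ and $w\geq1$,
\[
\vmax(d,w)=O\bigl(4^dw^{(d-1)/2}\bigr)
\qquad\text{and}\qquad
\fmax(d,w)=O\bigl(6^dw^{(d-1)/2}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all integers $d\geq2$ and $w\geq1$, both $\vmax(d,w)$ and $\fmax(d,w)$ are at least $14^{-d}w^{(d-1)/2}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

The bound on the vertices follows from Example~\ref{ex:corner} and Theorem~\ref{thm:bounded}.
For the facets, we exchange the roles of points and affine functions.

Let $P$ be a lattice $d$-polytope of facet width at most $w$.
Let $p_0,\ldots,p_d$ be vertices of $P$ that span a simplex of maximum volume.
For a facet $F$, put $t_F=\max_js_F(p_j)$, so that $1\leq t_F\leq w$.
The barycentric coordinates of any point of $P$ with respect to this simplex lie in $[-1,1]$.
Hence $s_F\leq(d+1)t_F$ on $P$.

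Partition the facets according to the first index $j$ with $s_F(p_j)=t_F$ and the power of two $T$ with $T\leq t_F<2T$.
Fix one class.
For $F$ in this class, the functions
\[
g_F=\frac{2T}{t_F}\,s_F
\]
are distinct points of the $d$-dimensional affine space
\[
A=\{g:\R^d\to\R \text{ affine}: g(p_j)=2T\}.
\]
Choose affinely independent vertices $u_1,\ldots,u_d$ of $F$, and attach to the point $g_F$ the $d$ evaluation maps $g\mapsto g(u_i)$.
These maps vanish at $g_F$.
Since $s_F(p_j)\neq0$, the points $p_j,u_1,\ldots,u_d$ are affinely independent, so the maps have independent linear parts on $A$.
Since $1<2T/t_{F'}\leq2$ for every facet $F'$ in the class, their values at $g_{F'}$ lie in $\{0\}\cup[1,2\min\{w,(d+1)T\}]$.

We have constructed a corner system, so by Theorem~\ref{thm:bounded} the class has
\[
O\bigl((4\sqrt2)^d\min\{w,(d+1)T\}^{(d-1)/2}\bigr)
\]
members.
The values of $T$ with $(d+1)T\leq w$ contribute a geometric series with ratio at least $\sqrt2$, and there are $O(\log d)$ other values with $T\leq w$.
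There are $d+1$ choices of $j$, and $4\sqrt2<6$.
This gives the stated bound.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We first treat the case in which the facet width is large compared with the dimension.
The examples come from a convex function whose domains of linearity are the alcoves, and from its Legendre transform.

\begin{lemma}\label{lem:paraboloid}
For all integers $b,n\geq1$, both $\vmax(b+1,6b^2n^2)$ and $\fmax(b+1,6b^2n^2)$ are at least $b!\,n^b$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the piecewise linear function that interpolates $t^2$ at the integers.
For $z\in[0,n]^b$, put $z_0=0$ and
\[
q(z)=\sum_{0\leq i<j\leq b}\varphi(z_i-z_j).
\]
Then $q$ is convex and $0\leq q\leq b^2n^2$.
Its maximal domains of linearity are the $b!\,n^b$ alcoves in $[0,n]^b$.
On an alcove $A$ we can write $q(z)=\langle x_A,z\rangle-y_A$ with $(x_A,y_A)\in\Z^{b+1}$.
Each variable occurs in $b$ terms of $q$, so the coordinates of $x_A$ are less than $2bn$ in absolute value.

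For the facets, take
\[
P_1=\{(z,y): z\in[0,n]^b,\ q(z)\leq y\leq b^2n^2\}.
\]
This is a lattice polytope with one lower facet for each alcove.
The function $y-\langle x_A,z\rangle+y_A$ varies by at most $b^2n^2+b\cdot2bn\cdot n=3b^2n^2$ on $P_1$.
The remaining defining inequalities have slack at most $b^2n^2$.

For the vertices, put $q^*(x)=\max\{\langle x,z\rangle-q(z):z\in\{0,\ldots,n\}^b\}$ and take
\[
P_2=\{(x,y): x\in[-2bn,2bn]^b,\ q^*(x)\leq y\leq 3b^2n^2\}.
\]
On this box we have $0\leq q^*\leq2b^2n^2$.
The functions $y-\langle x,z\rangle+q(z)$, $2bn\pm x_i$, and $3b^2n^2-y$ that define $P_2$ are all at most $6b^2n^2$ on $P_2$.
Each $(x_A,y_A)$ lies in $P_2$ by the convexity of $q$.
It is a vertex, because the inequalities indexed by the $b+1$ vertices of $A$ are tight there.

It remains to check that $P_2$ is a lattice polytope.
The vertices with $y=3b^2n^2$ lie over corners of the box.
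Let $(x,y)$ be any other vertex, so that $y=q^*(x)$.
The points $z$ that attain the maximum in $q^*(x)$ are the vertices of a face of an alcove.
By Example~\ref{ex:alcoves}, the tight inequalities reduce to equations of two kinds for $x$: some coordinates equal $\pm2bn$, and the sums $\sum_{i\in S}x_i$ over some pairwise disjoint sets $S$ equal given integers.
These equations determine $x$.
So each coordinate that is not set to $\pm2bn$ lies in one of the sets $S$, and it is the only such coordinate in that set.
Hence $x$ is integral, and so is $y$.
\end{proof}

In high dimension we use products of permutohedra for the vertices.
For the facets we use the operation dual to a product, namely a subdirect sum in the sense of McMullen~\cite{McMullen}.

\begin{lemma}\label{lem:sum}
Let $w\geq1$, and let $j_1,\ldots,j_t\geq0$ be integers with $\binom{j_i}{2}\leq w$ for all $i$.
If $d=\sum_i(j_i+1)$, then $\fmax(d,w)\geq j_1!\cdots j_t!$.
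\end{lemma}

\begin{proof}
Let $\binom j2\leq w$.
For a permutation $\pi$ of $\{1,\ldots,j\}$, put $s_\pi(x,y)=y+\sum_{i=1}^j(i-1)x_{\pi(i)}$, and let
\[
Q_j=\Bigl\{(x,y): x\in[0,1]^j,\ y\leq w-\tbinom j2,\ s_\pi(x,y)\geq0 \text{ for all }\pi\Bigr\}.
\]
The inequality $s_\pi\geq0$ defines a lower facet of $Q_j$, which lies over the alcove $x_{\pi(1)}\geq\cdots\geq x_{\pi(j)}$ and has $y\leq0$.
So every vertex of $Q_j$ lies over a vertex of the cube, and $Q_j$ is a lattice polytope of dimension $j+1$.

The polytope $Q_j$ is defined by the nonnegativity of the functions
\[
1-x_i,\qquad w-\tbinom j2-y,\qquad wx_i,\qquad s_\pi,
\]
all of which take values in $[0,w]$ on $Q_j$.
At the point $p=(1,\ldots,1,w-\binom j2)\in Q_j$, those of the first two kinds vanish and those of the last two kinds equal $w$.
Translate $p$ to the origin.
Then $Q_j$ is defined by inequalities $g\geq0$ and $\ell\leq w$, where $g$ and $\ell$ are integral linear functions with values in $[0,w]$ on $Q_j$.
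Let $\calL_j$ denote the set of these functions $\ell$.

Place $Q_{j_1},\ldots,Q_{j_t}$ in complementary coordinate subspaces of $\R^d$, and let $P$ be the convex hull of their union.
A point $(z_1,\ldots,z_t)$ lies in $P$ if and only if $z_i\in\lambda_iQ_{j_i}$ for some $\lambda_i\geq0$ with $\sum_i\lambda_i\leq1$.
Hence $P$ is defined by the inequalities $g(z_i)\geq0$ together with
\[
\ell_1(z_1)+\cdots+\ell_t(z_t)\leq w
\qquad\text{for all }\ell_1\in\calL_{j_1},\ldots,\ell_t\in\calL_{j_t}.
\]
The slack of each of these inequalities lies in $[0,w]$ on every $Q_{j_i}$, and therefore on $P$.
So $P$ has facet width at most $w$.

If each $\ell_i\leq w$ defines a facet of $Q_{j_i}$, then the displayed inequality is tight at $d$ linearly independent points of $P$, and so it defines a facet of $P$.
The lower facets of the $Q_{j_i}$ give $j_1!\cdots j_t!$ such choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
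We use the elementary estimates $m!\geq((m+1)/e)^m$ and $j!\geq\beta^je^{-\beta}$ for $\beta>0$.
Put $b=d-1$.

Suppose first that $w\geq6b^2$.
Then $n=\lfloor\sqrt{w/6}/b\rfloor$ satisfies $n\geq1$ and $bn\geq\frac12\sqrt{w/6}$.
By Lemma~\ref{lem:paraboloid}, both maxima are at least
\[
b!\,n^b\geq\Bigl(\frac{bn}{e}\Bigr)^b\geq\Bigl(\frac{\sqrt w}{14}\Bigr)^{d-1}.
\]

Now suppose that $w<6b^2$, and put $\beta=\sqrt w/2$, so that $\beta<1.23\,d$.
For the vertices, let $m=\lfloor2\sqrt w\rfloor\geq2$ and write $d=k(m-1)+j$ with $0\leq j<m-1$.
By Example~\ref{ex:perm}, the product $\Pi_m^k\times\Pi_{j+1}$ has facet width at most $w$.
Since $(m+1)/e\geq\max\{1,\beta\}$, its number of vertices is
\[
(m!)^k(j+1)!\geq\beta^{k(m-1)}\beta^je^{-\beta}=\beta^de^{-\beta}\geq7^{-d}w^{d/2}.
\]

For the facets, let $m$ be the largest integer with $\binom m2\leq w$.
Then $m+1>\sqrt{2w}$, so $(m+1)/e\geq\beta$.
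Write $d=k(m+1)+(j+1)$ with $k\geq0$ and $0\leq j\leq m$, and note that $\beta^k\leq e^{k\beta}\leq e^{d/e}$.
By Lemma~\ref{lem:sum},
\[
\fmax(d,w)\geq(m!)^kj!\geq\beta^{d-1-k}e^{-\beta}\geq\beta^{d-1}e^{-1.6d}\geq10^{-d}w^{(d-1)/2}.
\qedhere
\]
\end{proof}

\section{Sharp bounds and toric Fano manifolds}\label{sec:sharp}

\subsection{Theorems on centroids and Euler characteristics}

For $r>1$ we have $\psi(1/r)=(\log r)/(r-1)$.
When $r$ is an integer, Theorem~\ref{thm:entropy} is therefore an equality for the uniform distribution on the vertices of a product of $(r-1)$-simplices.
Our first theorem shows that there are no other extremal polytopes.
It does not involve a lattice.

\begin{theorem}\label{thm:sharp}
Let $P$ be a $d$-polytope with $d\geq1$, and let $r>1$ be real.
Suppose that for every facet $F$, each vertex outside $F$ is at least $r$ times as far from the hyperplane of $F$ as $c_P$ is.
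Then
\[
f_0(P)\leq r^{d/(r-1)}.
\]
Equality holds if and only if $r$ is an integer and $P$ is affinely equivalent to a product of simplices of dimension $r-1$.
\end{theorem}

A lattice polytope $P$ is \emph{Gorenstein of index $r$} if there is a point $p\in\frac1r\Z^d$ with $s_F(p)=1/r$ for every facet $F$.
It is \emph{reflexive} if this holds with $r=1$ and $p=0$.
Note that $c_P=p$ whenever the lattice automorphisms of $P$ have only one common fixed point.
Corollary~\ref{cor:centroid} gives the following bounds, and Theorem~\ref{thm:sharp} describes the equality cases when $r\geq2$.

\begin{corollary}\label{cor:gorenstein}
Let $P$ be a Gorenstein $d$-polytope of index $r$ with $c_P=p$.
Then $f_0(P)\leq r^{d/(r-1)}$ if $r\geq2$, and $f_0(P)\leq e^d$ if $r=1$.
\qed
\end{corollary}

For smooth polytopes, the condition on the centroid is automatic.
The \emph{pseudo-index} $\iota$ of a Fano manifold $X$ is the least value of $-K_X\cdot C$ over all rational curves $C\subseteq X$.
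Casagrande~\cite{Casagrande} proved that the Picard number $\rho$ of a toric Fano manifold of dimension $d$ satisfies $\rho(\iota-1)\leq d$, with equality only for powers of $\PP^{\iota-1}$.
This bounds the number $d+\rho$ of facets of the moment polytope.
The next theorem bounds the number of its vertices.

\begin{theorem}\label{thm:fano}
Let $X$ be a complex toric Fano manifold of dimension $d$ and pseudo-index $\iota\geq2$.
Then the topological Euler characteristic of $X$ satisfies
\[
\chi(X)\leq\iota^{d/(\iota-1)},
\]
with equality if and only if $X$ is a product of copies of $\PP^{\iota-1}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sharp}}

For each facet $F$, let $s_F$ now denote the affine function that vanishes on $F$ and has $s_F(c_P)=1/r$.
By hypothesis, $s_F\geq1$ at all vertices outside $F$.
Any choice of $d$ facets with independent normals at each vertex thus gives a corner system on the vertex set $V$.
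For the uniform distribution $\mu$, Theorem~\ref{thm:entropy} gives
\[
\log f_0(P)=H(\mu)\leq\Phi(\mu)=d\,\psi(1/r)=\frac{d\log r}{r-1}.
\]
A product of $(r-1)$-simplices attains this bound.

Conversely, suppose that equality holds.
Then $\mu$ maximizes $H-\Phi$ for every choice of the corner system.
Hence $L(H-\Phi)(\mu)\leq0$, and by \eqref{eq:LH} equality holds in Lemma~\ref{lem:LPhi}.
Every facet belongs to some choice, so every $s_F$ takes only the values $0$ and $1$ on $V$.

Next, we show that $P$ is simple.
Let $h$ be any function on $V$ with $\E_\mu h=0$.
The derivative of $H((1+\varepsilon h)\mu)$ at $\varepsilon=0$ vanishes because $\mu$ is uniform, so the derivative of $\Phi((1+\varepsilon h)\mu)$ vanishes as well.
Since all the means $\E_\mu s_{v,i}$ equal $1/r$, the latter derivative is
\[
\frac{\psi'(1/r)}{|V|}\ \E_\mu\Bigl[h\sum_{v,i}s_{v,i}\Bigr].
\]
It follows that $\sum_{v,i}s_{v,i}$ is constant on $V$, for every choice of the corner system.

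Suppose that a vertex $v$ lies on a facet $F'$ that is not among the $d$ facets chosen at $v$.
By basis exchange, we can replace one chosen facet $F$ by $F'$ and obtain another corner system.
Comparing the two sums shows that $s_F-s_{F'}$ is constant on $V$.
It vanishes at $v$, so $F=F'$, a contradiction.
Thus $P$ is simple.

The $d$ functions $s_F$ at any one vertex map $P$ affinely onto a simple $0/1$-polytope.
Kaibel and Wolff~\cite{KaibelWolff} proved that every simple $0/1$-polytope is a product of simplices.
If the facet $F$ comes from a factor of dimension $j$, then the proportion of vertices outside $F$ is $1/(j+1)$.
This proportion is also $\E_\mu s_F=1/r$, and so $j=r-1$.
\qed

\subsection{Proof of Theorem~\ref{thm:fano}}

We use the standard dictionary for toric varieties~\cite{CLS}.
The moment polytope $P$ of $(X,-K_X)$ is a simple reflexive polytope, and at each vertex the primitive inner facet normals form a lattice basis.
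We have $\chi(X)=f_0(P)$.
Each edge of $P$ corresponds to a torus-invariant rational curve $C$ and has lattice length $-K_X\cdot C\geq\iota$.

We first recall why $c_P=0$.
At a vertex $v$, the primitive edge directions $u_1,\ldots,u_d$ form the basis dual to the primitive inner normals.
Each of these normals takes the value $-1$ at $v$, so $v=-(u_1+\cdots+u_d)$.
In the sum over all vertices, the two directions of each edge cancel.
Hence $c_P=0$, and every slack function satisfies $s_F(c_P)=1$.

Now let $v$ be a vertex outside a facet $F$.
There is an edge path from $v$ to $F$ along which $s_F$ strictly decreases.
On each of its edges, $s_F$ drops by a positive integer multiple of the lattice length, so $s_F(v)\geq\iota$.
Thus Theorem~\ref{thm:sharp} applies with $r=\iota$ and gives the inequality.

If equality holds, then $P$ is affinely equivalent to a product of $(\iota-1)$-simplices.
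The primitive inner normals at a fixed vertex form a lattice basis, which splits into groups of size $\iota-1$, one for each factor.
The remaining normal of each factor is a combination of the corresponding group with negative integer coefficients.
The normals at the adjacent vertices are also lattice bases, so all these coefficients equal $-1$.
The normal fan of $P$ is therefore the fan of a product of copies of $\PP^{\iota-1}$.
Conversely, such a product has pseudo-index $\iota$ and Euler characteristic $\iota^{d/(\iota-1)}$.
\qed

\section{Future Directions}\label{sec:future}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give the order of growth, but not the best constants.
Taking products shows that $\vmax(d,w)$ is supermultiplicative in $d$, so the limit
\[
M(w)=\lim_{d\to\infty}\vmax(d,w)^{1/d}
\]
exists.
By Example~\ref{ex:perm} and Corollary~\ref{cor:centroid}, we have $2/e\leq M(w)/\sqrt w\leq e$.

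\begin{conjecture}
The ratio $M(w)/\sqrt w$ converges as $w\to\infty$.
\end{conjecture}

We have $M(1)=2$, and the first open case is $w=2$.
Nill~\cite{Nill} conjectured that every reflexive $d$-polytope has at most $6^{d/2}$ vertices.
Hofscheier and Nill have disproved this in general, as reported in~\cite{MMO}.
Centrally symmetric reflexive polytopes have facet width two, and for them Corollary~\ref{cor:gorenstein} gives the bound $e^d$.
Our method does not reach $6^{d/2}$.
The following would imply Nill's bound in the centrally symmetric case, and hence the upper bound conjectured by Braun and Bruegge~\cite{BraunBruegge} for graphs with an odd number of vertices.

\begin{conjecture}
For all $d$, we have $\vmax(d,2)\leq6^{d/2}$.
\end{conjecture}

Finally, a polytope is \emph{$k$-level} if each facet functional takes at most $k$ values on its vertices, with no condition on their spacing~\cite{GPT}.
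Theorem~\ref{thm:bounded} depends on the ratio between the largest and the smallest positive slack, so it does not cover this class.
The regular $2k$-gon is $k$-level, and in even dimension its powers have $(2k)^{d/2}$ vertices.

\begin{conjecture}
There is an absolute constant $C$ such that every $k$-level $d$-polytope has at most $(Ck)^{d/2}$ vertices.
\end{conjecture}

\end{document}
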